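\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Non-perturbative bounds on Bose-Einstein condensation and superfluidity on a fuzzy sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-dimensional Bose fluid has no condensate at temperature $T>0$, but it can still be superfluid. Recent Bogoliubov calculations indicate that both kinds of order are strengthened on a non-commutative (``fuzzy'') sphere, where the field is an $N\times N$ matrix, and that a normal density linear in $T$ leads to an Uemura-type transition temperature. Here we treat this system without expanding around a condensate. For the quantum gas we prove, at every coupling, that the condensate fraction is at most of order $1/\ln N$ in the non-commutative thermodynamic limit. For the classical phase field we prove two-sided bounds, uniform in $N$, which confirm the linear law for the moment of inertia and show that it saturates before the proposed transition is reached. Our main result is a Hohenberg-type inequality for the superfluid density itself, valid in the classical-field and nonlinear quantum hydrodynamic descriptions of the gas. At multipole $l$ the loss of stiffness is governed by $(T/4\pi)\ln\min(l,N/l)$, and the coefficient $1/4\pi$ is optimal. As a consequence, these models have no positive superfluid density at any $T>0$ in the thermodynamic limit. The Uemura relation is replaced by an inequality whose temperature scale is the stiffness divided by $\ln N$.
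\end{abstract}

\maketitle

\section{Introduction}

\subsection{Condensation and superfluidity on a two-dimensional surface}

Thermal phase fluctuations destroy Bose-Einstein condensation (BEC) in an infinite plane at every $T>0$ \cite{Hohenberg,MW}. They leave superfluidity intact up to the Berezinskii-Kosterlitz-Thouless (BKT) temperature \cite{BKT}. On a sphere of finite radius $R$ a condensate survives too, below a temperature that decreases logarithmically with $R$ \cite{TS}.

Shyta, Nogueira, and Cook \cite{SNC} recently asked how this picture changes on a fuzzy sphere \cite{Madore}, which supports only the multipoles $l\le M=N-1$. Using the ideal gas and the Bogoliubov approximation, they found higher condensation temperatures than on the ordinary sphere. They also introduced a thermodynamic limit in which $N$, $R$, and the particle number $\cN$ grow at fixed density $n=\cN/4\pi R^2$ and fixed non-commutativity parameter $2R/N$. When all phonon modes are thermally populated, their normal density is
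\begin{equation}\label{SNC}
\rho_n\approx\frac{M(M+1)\,T}{8\pi v^2R^2},
\end{equation}
where $v$ is the sound velocity. The coefficient of $T$ stays finite in that limit. Setting $\rho_n=n$ then gives a transition temperature proportional to the zero-temperature stiffness, as in Uemura's law \cite{Uemura}.

The Bogoliubov approximation retains the cutoff on $l$, but it drops the vertices built from commutators of the fluctuating field. In this work we keep those vertices to all orders. They turn out to decide whether the fluid is superfluid.

\subsection{Phase fluctuations in non-commutative space}

The usual no-go theorems assume local interactions, and their status on fuzzy spaces has been debated. Gubser and Sondhi \cite{GS} argued against continuous symmetry breaking in two non-commutative dimensions. Simulations of a complex field on the fuzzy sphere, with a different ordering of the interaction from ours, found evidence of non-uniform order \cite{DDG}. For the non-commutative XY model, Ghosh \cite{Ghosh} obtained a finite BKT temperature on an infinite lattice from the energy and entropy of a vortex.

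Perturbation theory suggests a different outcome. The phase of a matrix field is a unitary matrix, and non-abelian phase fluctuations soften their own stiffness, as Polyakov showed \cite{Polyakov}. The one-loop renormalization of non-commutative chiral models has the same form as in the ordinary non-abelian case \cite{FI}. For lattice $O(n)$ models with $n\ge3$, the exponential decay of correlations predicted by Polyakov has now been proved \cite{OAI,DHY,Li}. The proof in Ref.~\cite{Li} controls the spin stiffness across scales, and it cites notes containing another stiffness-based proof, which we have not consulted. These lattice results do not apply directly to a single matrix with nonlocal interactions. Indeed, simulations of reduced chiral models have cast doubt on their equivalence to lattice models at large $N$ \cite{PV}.

We therefore work with the matrix model itself. The idea that non-abelian fluctuations reduce the stiffness is Polyakov's. Ward identities are a standard source of correlation inequalities \cite{AS}, and variational upper bounds on the superfluid density go back to Leggett \cite{Leggett}. The new step is to combine positivity with the Ward identity for the \emph{fourth} cumulant of the longitudinal current. This gives a closed inequality for the stiffness.

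\subsection{The matrix Bose gas}

We set $\hbar$, $k_B$, and the boson mass to one, and write $\beta=1/T$. The matrices $L_\alpha$, $\alpha=1,2,3$, generate the irreducible $N$-dimensional representation of $SU(2)$, with $N\ge2$ and $L_\alpha L_\alpha=s\equiv(N^2-1)/4$. Repeated Greek indices are summed. Derivatives are $\partial_\alpha F=i[L_\alpha,F]$, and integration over the sphere is $(4\pi R^2/N)\Tr$. We use the inner product $(A,B)=\Tr A^\dagger B$ and its norm $\|\cdot\|$, with a sum over $\alpha$ for three-component fields.

Let $F_a$ be a Hermitian orthonormal eigenbasis of $\Delta=-\partial_\alpha\partial_\alpha$. The matrix $F_a$ has spin $k_a\in\{0,\dots,N-1\}$ and eigenvalue $\lambda_a=\lambda(k_a)$, where $\lambda(k)=k(k+1)$. In particular, $F_0=1/\sqrt N$. Schur's lemma gives
\begin{equation}\label{schur}
\sum_{k_a=k}F_a^2=\frac{2k+1}{N},\qquad
\sum_{k_a=k}\partial_\alpha F_a\,\partial_\alpha F_a=\frac{(2k+1)\lambda(k)}{N}.
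\end{equation}

The Hamiltonian corresponding to the action of Ref.~\cite{SNC} is
\begin{equation}\label{H}
H=K+\frac{2\pi gR^2}{N}\Tr(\psi^\dagger\psi)^2,\qquad
K=\frac{2\pi}{N}\|[L,\psi]\|^2 .
\end{equation}
In the quantum theory $\psi=\sqrt{N/4\pi R^2}\sum_a\eta_aF_a$, the $\eta_a$ are bosonic annihilation operators, and products of fields are normal ordered. It is convenient to write
\begin{equation}\label{Y}
K=\frac{4\pi}{N}\left[s\Tr\psi^\dagger\psi-(L,Y)\right],\qquad Y_\alpha=\psi L_\alpha\psi^\dagger .
\end{equation}
Under $\psi\to V\psi$ with $V\in U(N)$, the only term of $H$ that changes is $(L,Y)$, through $Y\to VYV^\dagger$. This is the fuzzy version of a local phase rotation. Together with the rotational symmetry $\psi\to D\psi D^\dagger$, where $D$ represents an element of $SU(2)$, it is the basis of everything below.

Throughout, $t=T/(2\pi n)$. The letter $C$ denotes numerical constants that are independent of all parameters and may change from line to line.

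\subsection{Outline of the paper}

Section \ref{sec:BEC} treats the full quantum gas and leads to the bound \eqref{BEC} on the condensate fraction. Section \ref{sec:SF} introduces the classical-field and hydrodynamic descriptions, which cover the regime where Eq.~\eqref{SNC} was derived. There we define the superfluid density through the current response and obtain Eq.~\eqref{linear}, a non-perturbative form of the linear law. Section \ref{sec:loss} derives our main result, Eq.~\eqref{main}, and shows that it excludes superfluidity in the thermodynamic limit. Section \ref{sec:concl} gives conclusions and states what remains open. The longer estimates are in the appendices.

\section{Bose-Einstein condensation in an interacting Bose gas on a fuzzy sphere}
\label{sec:BEC}

\subsection{The $f$-sum rule}

Consider the canonical Gibbs state of $\cN$ particles. Its Hilbert space is finite dimensional and the state is rotationally invariant. The one-particle density matrix is thus diagonal in the basis $F_a$, with entries $N_a=\langle\eta_a^\dagger\eta_a\rangle$. The only invariant vector field is $L$, so for some number $\rho_L$,
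\begin{equation}\label{rhoL}
\langle Y_\alpha\rangle=\rho_LL_\alpha,\qquad
n-\rho_L=\frac{\langle K\rangle}{\pi(N^2-1)}\ge0 .
\end{equation}
The second relation follows from Eq.~\eqref{Y}.

The charge $Q_a=(4\pi R^2/N)\Tr\psi^\dagger F_a\psi$ generates left multiplication by $F_a$ and commutes with the interaction. Hence $[Q_a,[H,Q_a]]=(4\pi/N)([F_a,[F_a,L]],Y)$. Averaging gives the exact sum rule
\begin{equation}\label{fsum}
\langle[Q_a,[H,Q_a]]\rangle=\frac{4\pi\rho_L}{N}\lambda_a .
\end{equation}

\subsection{Bound on the condensate fraction}

We now adapt Hohenberg's argument. For Hermitian $Q$ and $\Phi$, Bogoliubov's inequality \cite{MW} states that $|\langle[Q,\Phi]\rangle|^2\le\beta\langle\Phi^2\rangle\langle[Q,[H,Q]]\rangle$. For $a\ne0$ take $\Phi_a=i(\eta_0^\dagger\eta_a-\eta_a^\dagger\eta_0)$. Since $(F_a,F_aF_0)=1/\sqrt N$, we have $|\langle[Q_a,\Phi_a]\rangle|=2|N_0-N_a|/\sqrt N$. Equations \eqref{rhoL} and \eqref{fsum} then give
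\begin{equation}\label{bog}
\frac{2t(N_0-N_a)^2}{\lambda_a}\le\langle\Phi_a^2\rangle
\le2\langle2\hat N_0\hat N_a+\hat N_0+\hat N_a\rangle ,
\end{equation}
where $\hat N_a=\eta_a^\dagger\eta_a$. The upper bound is obtained by adding the square of $\eta_0^\dagger\eta_a+\eta_a^\dagger\eta_0$ to $\Phi_a^2$.

Sum Eq.~\eqref{bog} over $1\le k_a<\Lambda$, for an integer $\Lambda\le N$. On the left we use $\sum_a\lambda_a^{-1}\ge2\ln\Lambda$ and $\sum_a2N_a/\lambda_a\le\cN-N_0$. On the right we use $\langle\hat N_0(\cN-\hat N_0)\rangle\le N_0(\cN-N_0)$. The condensate fraction $f_0=N_0/\cN$ therefore satisfies
\begin{equation}
\left(1+\frac t2+t\ln\Lambda\right)f_0^2\le\left(1+\frac t2+\frac{\Lambda^2}{2\cN}\right)f_0+\frac1{2\cN}.
\end{equation}
Since $t\cN=2TR^2$, solving the quadratic inequality gives
\begin{equation}\label{BEC}
f_0\le\frac{1+t}{1+t\ln\Lambda}+\frac1{\sqrt{2\cN}}
\qquad\text{for every integer }1\le\Lambda\le\min(N,\sqrt{2T}\,R).
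\end{equation}

This holds for every $g$. At fixed $n$, $T$, and $2R/N$ we may take $\Lambda\propto N$, so $f_0=O(1/\ln N)$. For small $t\ln\Lambda$, Eq.~\eqref{BEC} requires a depletion of about $t\ln\Lambda$, which is the leading logarithm of the thermal depletion in Ref.~\cite{SNC}. The finite-size enhancement found there is compatible with our bound. No interaction strength, however, can sustain a fixed condensate fraction above a temperature of order $n/\ln N$.

\section{Superfluid density on a fuzzy sphere}
\label{sec:SF}

\subsection{Classical-field and hydrodynamic descriptions}

Equation \eqref{SNC} was obtained from a linear phonon spectrum, in the regime where all modes are classical. We study three models that retain the full matrix nonlinearity in these regimes.

(a) The \emph{classical field} is a complex matrix with weight $\exp[-\beta H+\beta\mu(4\pi R^2/N)\Tr\psi^\dagger\psi]$, where $g>0$. We put $n=\langle\Tr\psi^\dagger\psi\rangle/N$ and $n_2=\langle\Tr(\psi^\dagger\psi)^2\rangle/N$.

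(b) The \emph{quantum hydrodynamic model} has $\psi=\sqrt n\,U$, with $U(\tau)$ unitary and periodic, and action
\begin{equation}\label{hydro}
S=\int_0^\beta d\tau\left[\frac{2\pi R^2}{gN}\|\partial_\tau U\|^2+\frac{2\pi n}{N}\|[L,U]\|^2\right].
\end{equation}
This is the matrix form of Popov's phase action \cite{Popov}. Its quadratic part has the spectrum $v\sqrt{\lambda(l)}/R$, with $v^2=gn$, used in Ref.~\cite{SNC}. The omitted Berry term is $2\pi i\cN/N$ times the winding number of $\det U$, and has no effect when $N$ divides $\cN$. The first term of Eq.~\eqref{hydro} defines the measure of closed Brownian paths on $U(N)$. In this model $Y$ denotes the time average of $nULU^\dagger$, and $n_2=n^2$.

(c) The \emph{classical phase model} is the static limit of (b). Here $U$ has weight $e^{-\beta K}$ with respect to Haar measure, and again $n_2=n^2$.

In each case the equilibrium measure is rotationally invariant and has the form
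\begin{equation}\label{measure}
d\nu\;e^{\kappa(L,Y)},\qquad\kappa=\frac{4\pi}{NT},
\end{equation}
where $\nu$ is a positive measure invariant under $Y\to VYV^\dagger$. All exponential moments of $Y$ are finite, and Eq.~\eqref{rhoL} continues to hold. We also have
\begin{equation}\label{Ynorm}
\langle\|Y\|^2\rangle\le n_2\|L\|^2 ,
\end{equation}
with equality in (c). In (b) this is the triangle inequality. In (a) it follows from $\Tr(L_\alpha AL_\alpha A)\le s\Tr A^2$ with $A=\psi^\dagger\psi$.

The number $n_2$ stays bounded in the thermodynamic limit. This needs checking only in (a), at fixed $\mu$, $g$, and $T$. There, rescaling $\psi$ in the partition function gives $gn_2=\mu n+(N^2T-\langle K\rangle)/4\pi R^2$, and the claim follows from $n^2\le n_2$.

\subsection{Longitudinal and transverse response}

A vector field is a triple $B_\alpha$ of Hermitian matrices. The space of such fields is the orthogonal sum of three parts:
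\begin{equation}
\text{longitudinal: }B_\alpha=\partial_\alpha F;\qquad
\text{radial: }B_\alpha=\{L_\alpha,f\};\qquad
\text{transverse: }L_\alpha B_\alpha=B_\alpha L_\alpha=0 .
\end{equation}
We have $\|\{L,f\}\|^2=(f,(N^2-1-\Delta)f)>0$ for $f\neq0$. Thus the radial fields carry total spins $0,\dots,N-1$, and the longitudinal fields carry $1,\dots,N-1$. Subtracting these from $1\otimes\bigoplus_{k<N}k$ shows that the transverse fields carry spins $1,\dots,N-2$ and $N$, each once.

The current associated with $\psi\to V\psi$ is
\begin{equation}
j_\alpha=\frac1{2R}\left([L_\alpha,\psi]\psi^\dagger+\psi[L_\alpha,\psi]^\dagger\right)
=\frac1R\left(\tfrac12\{L_\alpha,\psi\psi^\dagger\}-Y_\alpha\right).
\end{equation}
The current of right multiplication has the same response, because all three models are symmetric under $\psi\to\psi^\dagger$. The anticommutator above is radial. For longitudinal and transverse fields the static Kubo response of $j$ is therefore given by the non-negative operator $\chi$ defined by
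\begin{equation}
(A,\chi B)=\kappa\operatorname{Cov}\big((A,Y),(B,Y)\big).
\end{equation}
Equation \eqref{Ynorm} implies the sum rule
\begin{equation}\label{trace}
\Tr\chi\le\frac{\pi(N^2-1)}{T}\,(n_2-\rho_L^2),
\end{equation}
with equality in (c).

Now replace $L$ in Eq.~\eqref{measure} by a general vector field $X$, the covariant coordinate of non-commutative gauge theory \cite{MSSW}, and define
\begin{equation}\label{W}
W(X)=\ln\int d\nu\,e^{\kappa(X,Y)}-\tfrac12\kappa\rho_L\|X\|^2 .
\end{equation}
This function satisfies $W(VXV^\dagger)=W(X)$. It is stationary at $X=L$, where its Hessian is $-\kappa\cS$ with
\begin{equation}
\cS=\rho_L-\chi .
\end{equation}
Every point $VLV^\dagger$ is then stationary too, so the Hessian annihilates the tangent vectors of this orbit:
\begin{equation}\label{ward1}
\cS\,\partial F=0 .
\end{equation}
In other words, $\rho_L$ is the longitudinal response. In particular, $\rho_L\ge0$.

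The superfluid density is the difference between the longitudinal and transverse responses, with the thermodynamic limit taken before the long-wavelength limit \cite{HM,SWZ}. Let $\chi_k$ be the value of $(B,\chi B)$ for a normalized transverse field of spin $k$. For $l\le N-2$ we average over the transverse modes with spin at most $l$:
\begin{equation}\label{def}
\rho_n(l)=\frac1{l(l+2)}\sum_{k=1}^l(2k+1)\chi_k,\qquad
\rho_s(l)=\rho_L-\rho_n(l).
\end{equation}
On the ordinary sphere $\rho_L=n$. On the fuzzy sphere, as on a lattice \cite{SWZ}, the two differ by a kinetic energy term. The distinction matters: in the fully disordered limit $T\to\infty$ of model (c), both $\rho_L$ and $\rho_n$ vanish, whereas $n-\rho_n$ does not.

\subsection{The linear law beyond the Bogoliubov approximation}

Equation \eqref{SNC} is Landau's formula for the fluctuations of the total angular momentum $J$. It therefore measures a moment of inertia \cite{Tononi}, and we write
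\begin{equation}
\rho_{\rm rot}=\frac{\langle J_\alpha J_\alpha\rangle}{8\pi R^4T}.
\end{equation}
This quantity can be controlled in the classical limit of Eq.~\eqref{hydro}. The Hermitian density fluctuation $\sigma$ conjugate to $U$ has energy $(2\pi gR^2/N)\Tr\sigma^2$. It is thus Gaussian and independent of $U$, which is distributed as in model (c). Since $J_\alpha=(4\pi R^2/N)\Tr\sigma(L_\alpha-UL_\alpha U^\dagger)$, integration over $\sigma$ gives
\begin{equation}\label{rot}
\rho_{\rm rot}=\frac{\langle K\rangle}{4\pi v^2R^2}=\frac{N^2-1}{4v^2R^2}\,(n-\rho_L).
\end{equation}
Equipartition, $\langle K\rangle=(N^2-1)T/2$, would reproduce Eq.~\eqref{SNC}, with the discrete mode count $M(M+2)$ in place of $M(M+1)$.

There are $N^2-1$ longitudinal modes, so Eq.~\eqref{ward1} gives $\Tr\chi\ge(N^2-1)\rho_L$. Combining this with Eq.~\eqref{trace}, we find $2\pi n(n-\rho_L)\ge\pi(n^2-\rho_L^2)\ge T\rho_L$. Equivalently,
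\begin{equation}\label{Klow}
\langle K\rangle\ge\frac{(N^2-1)T}{2(1+t)} .
\end{equation}
Appendix \ref{app:K} proves $\langle K\rangle\le9(N^2-1)T$, and $\rho_L\ge0$ supplies a second upper bound. For all $N$ and $T$ we conclude that
\begin{equation}\label{linear}
\frac1{1+t}\;\le\;\rho_{\rm rot}\Big/\frac{(N^2-1)T}{8\pi v^2R^2}\;\le\;\min\left(18,\frac1t\right).
\end{equation}

The linear law of Ref.~\cite{SNC} thus holds for $t\le1$, up to a bounded factor, however large the sphere. It cannot be extrapolated to $\rho_{\rm rot}=n$. By Eq.~\eqref{rot}, $\rho_{\rm rot}/n\le(N^2-1)/4v^2R^2$, and this ratio is small precisely when the Bogoliubov spectrum is linear up to the cutoff. In that regime $n-\rho_{\rm rot}$ stays positive even at infinite temperature. To decide whether the system is superfluid we must turn to Eq.~\eqref{def}.

\section{Loss of superfluidity on a fuzzy sphere}
\label{sec:loss}

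\subsection{Ward identities for higher cumulants}

This section applies to all three models. We abbreviate $(B,\cS B)$ as $\cS[B]$ and introduce the centered variables
\begin{equation}
y(B)=\kappa(B,Y-\rho_LL),\qquad\xi_a=y(\partial F_a).
\end{equation}
Their cumulants are generated by
\begin{equation}\label{cgf}
\ln\langle e^{y(B)}\rangle=\tfrac12\kappa\rho_L\|B\|^2+W(L+B)-W(L).
\end{equation}
In particular, Eq.~\eqref{ward1} gives $\langle\xi_a\xi_b\rangle=\kappa\rho_L\lambda_a\delta_{ab}$.

Let $P$ be the orthogonal projection that removes the longitudinal part of a vector field, and set
\begin{equation}\label{Gamma}
\Gamma(F,F')=P\,i[\partial F,F'],\qquad\Gamma_{ab}=\Gamma(F_a,F_b).
\end{equation}
This bilinear map is rotationally covariant. It is also symmetric, since $i[\partial F,F']-i[\partial F',F]=\partial(i[F,F'])$. For commuting fields it would vanish.

Conjugating $L+z\,\partial F+z^2uB$ by $e^{izF}$ turns it into $L+z^2\left(uB-\frac i2[\partial F,F]\right)+O(z^3)$. The invariance and stationarity of $W$, together with Eq.~\eqref{ward1}, therefore give
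\begin{equation}
W(L+z\,\partial F+z^2uB)-W(L)=-\frac{\kappa z^4}{2}\,\cS\!\left[uB-\tfrac12\Gamma(F,F)\right]+O(z^5).
\end{equation}
We insert this in Eq.~\eqref{cgf}, compare the coefficients of $z^4u$ and $z^4$, and polarize in $F$. The result is a pair of exact identities for connected correlators,
\begin{align}
\langle y(B)\,\xi_a\xi_b\rangle_{\rm conn}&=\kappa\,(B,\cS\Gamma_{ab}),\label{ward3}\\
\langle\xi_a\xi_b\xi_c\xi_d\rangle_{\rm conn}&=-\kappa\left[(\Gamma_{ab},\cS\Gamma_{cd})+(\Gamma_{ac},\cS\Gamma_{bd})+(\Gamma_{ad},\cS\Gamma_{bc})\right].\label{ward4}
\end{align}
The fourth cumulant of the longitudinal current is thus fixed by the two-point response.

\subsection{A variational bound on the stiffness}

For a real symmetric kernel $w_{ab}$, define
\begin{equation}
\Gamma_w=\sum_{ab}w_{ab}\Gamma_{ab},\qquad
G(w)=\sum_{ab}w_{ab}^2\lambda_a\lambda_b,\qquad
\cE(w)=\sum_{abcd}w_{ab}w_{cd}(\Gamma_{ac},\cS\Gamma_{bd}).
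\end{equation}
We call $G$ the Gaussian term and $\cE$ the exchange term. For any vector field $A$, Eqs.~\eqref{ward3} and \eqref{ward4} yield
\begin{align}
\frac1\kappa\operatorname{Var}\Big(y(A)+\sum_{ab}w_{ab}\xi_a\xi_b\Big)
&=\rho_L\|A\|^2-\cS[A]+2(A,\cS\Gamma_w)-\cS[\Gamma_w]+2\kappa\rho_L^2G(w)-2\cE(w)\nonumber\\
&=\rho_L\|A\|^2-\cS[A-\Gamma_w]+2\kappa\rho_L^2G(w)-2\cE(w).
\end{align}
The measure is positive, so this expression is non-negative. Choosing $A=\Gamma_w-B$, we obtain for all $B$ and $w$
\begin{equation}\label{var}
\cS[B]\le\rho_L\|B-\Gamma_w\|^2+2\kappa\rho_L^2\,G(w)-2\cE(w).
\end{equation}

Equation \eqref{var} describes screening. A pair of longitudinal fluctuations produces, through its commutator, a transverse field $\Gamma_w$ that cancels part of $B$. The Gaussian term is the cost of correlating the pair. With commuting fields $\Gamma_w=0$, and nothing is gained over $\rho_s\le\rho_L$.

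\subsection{Logarithmic suppression of the superfluid density}

Let $N\ge4$ and $1\le l\le N/2$, and suppose $\rho_L>0$. The strength of the fluctuations enters through
\begin{equation}\label{zeta}
\zeta=\frac{n_2-\rho_L^2+T\rho_*}{\rho_L^2},\qquad
\rho_*=\max\Big\{\rho_L,\ \max_{l\le k\le N/2}\rho_n(k)\Big\}.
\end{equation}
If $\rho_s(k)\ge0$ throughout this range, then simply $\rho_*=\rho_L$. We do not assume this.

Let $B$ run through an orthonormal basis of the transverse multiplets $1,\dots,l$. An overline denotes the average over these $l(l+2)$ fields, so that $\rho_s(l)=\overline{\cS[B]}$. We screen $B$ with the modes $k_1\le k\le k_2$, where
\begin{equation}\label{window}
k_1=\lceil\max(2l,N/l)\rceil,\qquad k_2=\lfloor N/6\rfloor,\qquad
\cL=\frac12\sum_{k=k_1}^{k_2}\frac{2k+1}{\lambda(k)} .
\end{equation}
Assume for now that $\min(l,N/l)$ exceeds a large numerical constant. Then $k_1<k_2$ and $\cL=\ln\min(l,N/l)+O(1)$.

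Let $h_B$ be the symmetric matrix with entries $(B,\Gamma_{ab})$. Let $\gamma$ equal $\Delta^{-2}$ on the spins $k_1,\dots,k_2$ and zero on the others. Our trial kernel is
\begin{equation}\label{trial}
w=\tfrac12(h_B\gamma+\gamma h_B).
\end{equation}
Appendix \ref{app:kernel} proves the three estimates
\begin{align}
\overline{\|N\Gamma_w-2\cL B\|^2}&\le C,\label{e1}\\
N\,\overline{G(w)}&\le2\cL+C,\label{e2}\\
N^2\,\overline{|\cE(w)|}&\le C(\cL+1)\,\rho_L^2\zeta/T .\label{e3}
\end{align}

Put $p=N\overline{(B,\Gamma_w)}$. By Eq.~\eqref{e1}, $|p-2\cL|\le C$ and $\overline{\|B-uN\Gamma_w\|^2}\le(1-up)^2+Cu^2$ for every real $u$. We apply Eq.~\eqref{var} to the kernel $uNw$ and average over $B$, which gives
\begin{equation}
\frac{\rho_s(l)}{\rho_L}\le(1-up)^2+u^2D,\qquad
D=\frac{16\pi\rho_L}{T}(\cL+C)(1+C\zeta).
\end{equation}
The term $Cu^2$ has been absorbed in $D$ using $\rho_L\zeta/T\ge1$. The minimum over $u$ is $(1+p^2/D)^{-1}$. Since $(\cL-C)^2/(\cL+C)\ge\cL-3C$, we arrive at our main result,
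\begin{equation}\label{main}
\boxed{\ \rho_s(l)\le\rho_L\left[1+\frac{T}{4\pi\rho_L}\,
\frac{\big[\ln\min(l,N/l)-C\big]_+}{1+C\zeta}\right]^{-1}}
\end{equation}
where $[x]_+=\max(x,0)$. When $\min(l,N/l)$ is not large, Eq.~\eqref{main} reduces to $\rho_n\ge0$. It therefore holds in models (a), (b), and (c) for every $N\ge4$, $1\le l\le N/2$, $R$, $g$, and $T>0$, with one numerical constant $C$.

At low temperature the normal density is thus at least linear in $T$, with a logarithmically large slope. In model (c), Eqs.~\eqref{rot} and \eqref{linear} give $n-\rho_L\le3T$. Hence $\zeta=O(T/n)$ uniformly in $N$ when $T\le n/6$ and $\rho_*=O(n)$. Appendix \ref{app:lowT} shows that in this model
\begin{equation}\label{sharp}
\lim_{T\to0}\frac{\rho_n(l)}{T}=\frac1{4\pi}\left[\ln\frac Nl+O(1)\right],\qquad\sqrt N\le l\le N/2 ,
\end{equation}
where the $O(1)$ term is bounded uniformly in $N$ and $l$. The factor $1/4\pi$ in Eq.~\eqref{main} therefore cannot be increased.

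The logarithm in Eq.~\eqref{main} is largest at $l\simeq\sqrt N$. This corresponds to the length $R/\sqrt N$, which Ref.~\cite{SNC} identified as the size of a fuzzy vortex. The condition $k_1\ge N/l$, responsible for the weaker bound at smaller $l$, is needed to control non-planar terms. It is a form of the ultraviolet-infrared mixing of non-commutative theories \cite{UVIR}.

\subsection{The thermodynamic limit and Uemura's law}

When $\min(l,N/l)$ exceeds a numerical constant, Eq.~\eqref{main} and $\rho_L^2\le n_2$ imply
\begin{equation}\label{simple}
\rho_s(l)\le C\,\frac{n_2+T\rho_*}{T\ln\min(l,N/l)} .
\end{equation}
This also holds for $\rho_L=0$, since then $\rho_s\le0$. At fixed $2R/N$, a fixed wave number $l/R$ corresponds to $l=\lfloor qN\rfloor$ with fixed $q$. If the normal density remains bounded, the stiffness is at most of order $1/\ln(1/q)$.

No boundedness assumption is needed to exclude superfluidity. Fix $T>0$ and take any sequence $N\to\infty$ along which $n_2$ is bounded. Suppose there were $\rho_{\min}>0$ and $q_0\le1/2$ such that, for each $q\le q_0$, we had $\rho_s(\lfloor qN\rfloor)\ge\rho_{\min}$ for all large $N$. Fix an integer $m$, and let $l_i=\lfloor2^{-i}q_0N\rfloor$ for $i=0,\dots,m$.

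For large $N$ we would have $\rho_n(l_i)\le\rho_L$ for each $i$. The function $k(k+2)\rho_n(k)$ is non-decreasing, so $\rho_n(k)\le5\rho_L$ for all $l_m\le k\le l_0$. For $k\ge l_0$, the sum rule \eqref{trace} gives $\rho_n(k)\le2\pi n_2/(Tq_0^2)$. The value of $\rho_*$ at $l=l_m$ is then bounded independently of $m$. Equation \eqref{simple} now gives $\rho_{\min}=O(1/m)$, a contradiction for large $m$. We have proved that
\begin{equation}\label{nosf}
\liminf_{q\to0}\ \liminf_{N\to\infty}\ \rho_s(\lfloor qN\rfloor)\le0
\qquad\text{for every }T>0 .
\end{equation}
The same holds along every subsequence. None of the three models has a positive superfluid density in the non-commutative thermodynamic limit. In particular, none has a BKT phase with finite stiffness.

On a finite sphere, the temperature scale is still controlled by the stiffness. Suppose the modes with $l\le\lceil\sqrt N\rceil$ retain a superfluid fraction $\rho_s/\rho_L\ge f$, where $0<f<1$. For large $N$, Eq.~\eqref{main} then requires
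\begin{equation}\label{uemura}
T\le\frac{1-f}{f}\;\frac{8\pi\rho_L\,(1+C\zeta)}{\ln N-C} .
\end{equation}
This inequality replaces the Uemura relation inferred from Eq.~\eqref{SNC}. Its leading coefficient is independent of $g$ and $R$, and decreases as $1/\ln N$.

\section{Conclusions}
\label{sec:concl}

We have studied the fuzzy Bose gas of Ref.~\cite{SNC} beyond the Bogoliubov approximation. Its linear law survives as the two-sided estimate \eqref{linear} for the moment of inertia. The proposed superfluid transition does not survive the thermodynamic limit in the classical-field and hydrodynamic descriptions. Fuzziness has two competing effects. It removes short-wavelength modes, which favors order on a finite sphere. It also makes the phase non-abelian, so that longitudinal fluctuations screen transverse flow. The second effect grows with the size of the system and leads to Eqs.~\eqref{main} and \eqref{nosf}. The condensate disappears as well, according to Eq.~\eqref{BEC}.

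Several questions remain open. Equation \eqref{BEC} holds for the full second-quantized gas, but we have not proved Eq.~\eqref{main} for it, because Eq.~\eqref{var} requires a positive measure. We have no lower bound on $\rho_s$ at fixed $T$, and Eq.~\eqref{main} gives no nontrivial constraint on the lowest few multipoles. The one-loop flow suggests that the stiffness actually falls faster than our bound requires, and is lost at a finite wavelength. Finally, all our results use the ordering $\Tr(\psi^\dagger\psi)^2$ adopted in Ref.~\cite{SNC}. The ordering $\Tr\psi^\dagger\psi^\dagger\psi\psi$ is not invariant under $\psi\to V\psi$ and may behave differently.

\appendix

\section{Detailed estimates for the trial kernel}
\label{app:kernel}

For any vector field $e$ with no longitudinal part, let $(h_e)_{ab}=(e,\Gamma_{ab})$. Cyclicity of the trace gives $h_eF=i[e_\alpha,\partial_\alpha F]$. For $\|e\|=1$, the Cauchy-Schwarz inequality and Eq.~\eqref{schur} yield
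\begin{equation}\label{hbound}
\sum_{k_a=k}\|h_eF_a\|^2\le\frac{12(2k+1)\lambda(k)}{N}.
\end{equation}
If $e$ has total spin $l'$, covariance implies that $(h_e)_{ab}$ vanishes unless
\begin{equation}\label{triangle}
|k_a-k_b|\le l'\le k_a+k_b .
\end{equation}
We write $\gamma_a$ for the eigenvalue of $\gamma$ on $F_a$.

\subsection{The induced field}

Since $\Gamma$ is symmetric, the kernel \eqref{trial} gives
\begin{equation}\label{induced}
(\Gamma_w)_\alpha=\sum_a\gamma_a\Gamma(F_a,h_BF_a)_\alpha
=P\sum_a\gamma_a\big[\partial_\alpha F_a,[\partial_\beta F_a,B_\beta]\big].
\end{equation}
The projection $P$ is a contraction that leaves $B$ fixed, so it suffices to estimate the sum without it. The double commutator has two planar terms, with $B$ on the outside, and two non-planar terms, with $B$ in the middle.

The planar contribution of spin $k$ is $\lambda(k)^{-2}(M_{\alpha\beta}B_\beta+\text{h.c.})$, where $M_{\alpha\beta}=\sum_{k_a=k}\partial_\alpha F_a\partial_\beta F_a$. Consider the map
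\begin{equation}
\mathcal A(Z)=\frac N{2k+1}\sum_{k_a=k}F_aZF_a .
\end{equation}
It commutes with rotations, so it multiplies matrices of spin $0$, $1$, and $2$ by numbers $1$, $\omega_1$, and $\omega_2$. Write $\lambda=\lambda(k)$. The identity $L_\alpha F_aL_\alpha=(s-\lambda/2)F_a$, used once and twice, gives
\begin{equation}
\Tr\mathcal A(L_\alpha)L_\alpha=N(s-\lambda/2),\qquad
\Tr\mathcal A(L_\alpha L_\beta)L_\beta L_\alpha=N(s-\lambda/2)^2 .
\end{equation}
The spin $0$, $1$, and $2$ parts of $L_\alpha L_\beta$ have squared norms $Ns^2/3$, $Ns/2$, and $N(2s^2/3-s/2)$. Therefore
\begin{equation}
1-\omega_1=\frac{2\lambda}{N^2-1},\qquad
1-\omega_2=\frac{6\lambda(N^2-2-\lambda)}{(N^2-1)(N^2-4)} .
\end{equation}
Expanding the commutators in $M_{\alpha\beta}$, we find
\begin{align}
\frac{N}{2k+1}M_{\alpha\beta}&=(1-2\omega_1)L_\alpha L_\beta+\mathcal A(L_\alpha L_\beta)\nonumber\\
&=(1-2\omega_1+\omega_2)L_\alpha L_\beta+\frac s3(1-\omega_2)\delta_{\alpha\beta}
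+\frac i2(\omega_1-\omega_2)\epsilon_{\alpha\beta\gamma}L_\gamma .
\end{align}
The first term drops out because $L_\beta B_\beta=0$. This leaves
\begin{equation}
M_{\alpha\beta}B_\beta+\text{h.c.}=\frac{2k+1}{N}\left[\lambda\Big(1-\frac{\lambda-2}{N^2-4}\Big)B_\alpha
+\frac{\omega_1-\omega_2}{2}\,\epsilon_{\alpha\beta\gamma}\partial_\gamma B_\beta\right].
\end{equation}
We have $|\omega_1-\omega_2|\le C\lambda/N^2$. The components of $B$ have spin at most $l+1$, so the curl has norm at most $Cl\le C\lambda$. The square bracket is thus $\lambda B$ up to an error of norm at most $C\lambda^2/N^2$. Multiplying by $\lambda^{-2}$ and summing over $k$, the planar terms give $2\cL B/N$ with an error of norm at most $CN^{-3}\sum_k(2k+1)\le C/N$.

The non-planar terms are minus $(\mathcal KB)_\alpha=\sum_a\gamma_a\,\partial_\alpha F_aB_\beta\,\partial_\beta F_a$ and its Hermitian conjugate. As a linear map on triples of complex matrices, $\mathcal K$ has squared Hilbert-Schmidt norm
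\begin{equation}
\sum_{ab}\gamma_a\gamma_b(\partial F_a,\partial F_b)^2=\sum_{k=k_1}^{k_2}\frac{2k+1}{\lambda(k)^2}\le\frac1{k_1^2}.
\end{equation}
The $l(l+2)$ fields $B$ are orthonormal, so $\overline{\|\mathcal KB\|^2}\le(lk_1)^{-2}\le N^{-2}$. This proves Eq.~\eqref{e1}. The argument is valid for any $k_2\le N-1$.

\subsection{The Gaussian term}

We have $G(w)=\|\Delta^{1/2}w\Delta^{1/2}\|_{\rm HS}^2\le\|\Delta^{1/2}h_B\gamma\Delta^{1/2}\|_{\rm HS}^2$. By Eq.~\eqref{triangle}, $h_BF_a$ has spin at most $k_a+l$. Also $\lambda(k+l)/\lambda(k)\le1+3l/k$ for $k\ge2l$. Using Eq.~\eqref{hbound} for the correction, we obtain
\begin{equation}
G(w)\le\sum_a\gamma_a\Big(1+\frac{3l}{k_a}\Big)\|h_BF_a\|^2
\le(B,\Gamma_w)+\frac{Cl}{Nk_1}.
\end{equation}
Here we used $(B,\Gamma_w)=\sum_a\gamma_a\|h_BF_a\|^2$. Equation \eqref{e2} now follows from Eq.~\eqref{e1}.

\subsection{The exchange term}

By Eq.~\eqref{triangle} and $k_1\ge2l$, the kernel $w$ is supported on the set $I$ of modes with $k_1/2\le k_a\le N/4$. Moreover, it connects only spins whose ratio lies between $1/2$ and $2$. Put $\tilde w=\Delta^{3/4}w\Delta^{3/4}$. Then $\|\tilde wF_a\|\le C\lambda_a^{-1/2}\|h_BF_a\|$. The average $\overline{\tilde w^2}$ is rotationally invariant and hence a scalar on each spin. Equation \eqref{hbound} therefore gives the operator inequality
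\begin{equation}\label{wbar}
\overline{\tilde w^2}\le C/N .
\end{equation}

Diagonalize $P\cS P$, with eigenvectors $e$ and eigenvalues $\cS_e$. Let $\tilde h_e$ be the restriction of $\Delta^{-3/4}h_e\Delta^{-3/4}$ to $I$. Then $\cE(w)=\sum_e\cS_e\Tr(\tilde w\tilde h_e\tilde w\tilde h_e)$. For real symmetric matrices, $|\Tr(\tilde w\tilde h\tilde w\tilde h)|\le\Tr(\tilde w^2\tilde h^2)$. Using Eq.~\eqref{wbar} and $|\cS|\le\rho_L+\chi$, we get
\begin{equation}\label{Ebound}
\overline{|\cE(w)|}\le\frac CN\sum_{a,b\in I}\frac{(\Gamma_{ab},(\rho_L+\chi)\Gamma_{ab})}{(\lambda_a\lambda_b)^{3/2}} .
\end{equation}
Each $\Gamma_{ab}$ here contains only total spins up to $N/2$. Since $\rho_L+\chi\ge0$, we may treat its transverse and radial parts separately, at the cost of a factor of two.

\emph{Transverse part.} Let $e$ be a normalized transverse field of spin $l'$. By symmetry we may restrict to $k_b\ge k_a$, again at the cost of a factor of two. Equation \eqref{triangle} then implies $k_b\ge\max(k_a,l'/2)$, and Eq.~\eqref{hbound} gives
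\begin{equation}
\Tr\tilde h_e^2\le\frac CN\sum_{k\ge k_1/2}\frac1{\max(k,l')^3}\le\frac{C}{N\max(k_1,l')^2}.
\end{equation}
The transverse contribution to the sum in Eq.~\eqref{Ebound} is thus at most
\begin{equation}\label{tpart}
\frac CN\sum_{l'\le N/2}\frac{(2l'+1)(\rho_L+\chi_{l'})}{\max(k_1,l')^2}\le\frac{C(\cL+1)\rho_*}{N}.
\end{equation}
For the last step, split the sum into $l'\le k_1$ and dyadic ranges above $k_1$. There are at most $C(\cL+1)$ ranges. Each contributes at most $C\rho_*$, by Eqs.~\eqref{def} and \eqref{zeta}.

\emph{Radial part.} Let $e=\{L,f\}$ be normalized, with $f$ containing only spins up to $N/2$. Then $\|f\|^2\le2/N^2$. Taking the commutator of $\{L_\alpha,\partial_\alpha F_a\}=0$ with $F_b$ shows that
\begin{equation}
(h_e)_{ab}=-(\{f,\partial F_a\},\partial F_b).
\end{equation}
The fields $\partial F_b/\sqrt{\lambda_b}$ are orthonormal. We use Bessel's inequality for them, together with $2(\lambda_a\lambda_b)^{-3/2}\le\lambda_a^{-2}\lambda_b^{-1}+\lambda_a^{-1}\lambda_b^{-2}$ and Eq.~\eqref{schur}, to obtain
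\begin{equation}
\Tr\tilde h_e^2\le\sum_{a\in I}\frac{\|\{f,\partial F_a\}\|^2}{\lambda_a^2}
\le\frac{4\|f\|^2}{N}\sum_{k_1/2\le k\le N/4}\frac{2k+1}{\lambda(k)}\le\frac{C(\cL+1)}{N^3}.
\end{equation}
Now diagonalize the compression of $\rho_L+\chi$ to these radial fields. By Eq.~\eqref{trace}, its trace is at most $N^2[\rho_L+\pi(n_2-\rho_L^2)/T]$. The radial contribution to the sum in Eq.~\eqref{Ebound} is therefore at most
\begin{equation}\label{rpart}
\frac{C(\cL+1)}{N}\left[\rho_L+\frac{n_2-\rho_L^2}{T}\right].
\end{equation}
Inserting Eqs.~\eqref{tpart} and \eqref{rpart} in Eq.~\eqref{Ebound} proves Eq.~\eqref{e3}.

\section{Upper bound on the kinetic energy}
\label{app:K}

We work in model (c). For $t\ge1$ the required bound follows from $\rho_L\ge0$, so assume $t\le1$. Let $Z(\beta)=\int dU\,e^{-\beta K}$, with normalized Haar measure. Integrating Eq.~\eqref{Klow} from $0$ to $\beta/2$ gives
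\begin{equation}
Z(\beta/2)\le\left(1+\frac1{2t}\right)^{-(N^2-1)/2}\le(2t)^{(N^2-1)/2}.
\end{equation}

For a lower bound on $Z(\beta)$, put $r=\sqrt t$ and consider balls in the operator norm. The Hermitian matrices of norm at most $\pi$ are covered by at most $(1+2\pi/r)^{N^2}$ balls of radius $r$, by the usual volume comparison. The map $F\mapsto e^{iF}$ does not increase distances. Every ball of radius $r$ in $U(N)$ therefore has measure at least $(r/8)^{N^2}$.

There are $\lceil1/r\rceil$ disjoint such balls centered at equally spaced multiples $e^{i\phi}$ of the identity. On each of them $\|[L,U]\|^2\le N^2\|U-e^{i\phi}\|^2\le N^3r^2$, so $\beta K\le N^2$. Hence
\begin{equation}
Z(\beta)\ge t^{(N^2-1)/2}(8e)^{-N^2}.
\end{equation}
Convexity of $\ln Z$ gives $\frac12\beta\langle K\rangle\le\ln Z(\beta/2)-\ln Z(\beta)$. Since $N^2/(N^2-1)\le4/3$, we obtain
\begin{equation}
\frac{\langle K\rangle}{(N^2-1)T}\le\ln2+\frac83\ln(8e)<9 .
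\end{equation}

\section{Low-temperature limit of the normal density}
\label{app:lowT}

Take model (c) at fixed $N$. The minima of $K$ are the multiples of the identity, and they are nondegenerate apart from the overall phase. Write $U=e^{i\phi}e^{i\vartheta}$ with $\vartheta$ traceless. By Laplace's method, as $T\to0$ the components $\vartheta_a$ become independent Gaussians of variance $1/(\kappa n\lambda_a)$. For transverse $B$ we have $(B,Y)=\frac n2(\vartheta,h_B\vartheta)+O(\vartheta^3)$. Therefore
\begin{equation}\label{oneloop}
\lim_{T\to0}\frac{\rho_n(l)}{T}=\frac N{8\pi}\,\overline{\sum_{a,b\ne0}\frac{(h_B)_{ab}^2}{\lambda_a\lambda_b}} .
\end{equation}
In this limit $\rho_L\to n$ and $\zeta\to0$, so the lower bound in Eq.~\eqref{sharp} follows from Eq.~\eqref{main}.

For the upper bound, let $\sqrt N\le l\le N/2$. The pairs with $k_a,k_b\ge2l$ contribute at most $\sum_{k_a\ge2l}\|h_BF_a\|^2/\lambda_a^2$. This is $(B,\Gamma_w)$ with $k_1=2l\ge N/l$ and $k_2=N-1$. By Eq.~\eqref{e1}, its average is $[2\ln(N/l)+O(1)]/N$.

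If $B$ has spin $l'$, Eqs.~\eqref{hbound} and \eqref{triangle} bound the remaining pairs by
\begin{equation}
\frac CN\sum_{k<2l}\frac{k}{\max(k,l')^2}\le\frac CN\left(1+\ln\frac l{l'}\right).
\end{equation}
The average of this over $l'\le l$, with weight $2l'+1$, is $O(1/N)$. Substitution in Eq.~\eqref{oneloop} completes the proof of Eq.~\eqref{sharp}.

\end{document}
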